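# Exact level statistics from chaos to order in maximum-entropy ensembles with time-reversal symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract**

Maximizing the Kaniadakis entropy gives basis-independent random-matrix ensembles that have been used, through a generalized Wigner surmise, to model the first stage of the passage from chaos to order. We enlarge these ensembles by one constraint, on the commutator of the Hamiltonian with a matrix from the circular ensemble of the same symmetry class. We solve the resulting orthogonal and symplectic ensembles exactly. The entropic index $\kappa$ only multiplies the spectrum by a random factor. Once this factor is removed, all correlation functions of large matrices converge to explicit Pfaffians, and the spacing distribution is given by scalar Fredholm determinants. We obtain the level-repulsion coefficient, the exponential decay rate of the spacing distribution and the level compressibility. A single parameter carries the statistics all the way from the Wigner-Dyson to the Poisson form.

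# 1 Introduction

The level fluctuations of chaotic quantum systems are described by the Gaussian orthogonal, unitary and symplectic ensembles (GOE, GUE and GSE), with Dyson indices $\beta=1,2,4$ [1]. These ensembles follow from the principle of maximum entropy (MaxEnt) when the mean of $\mathrm{Tr}\,H^2$ is prescribed [2]. Generic integrable systems have Poisson statistics instead, and mixed systems lie in between. To reach the latter from MaxEnt, one may change either the entropy or the constraints.

Abul-Magd and Abdel-Megeed [3], continuing Ref. [4], took the first route with the Kaniadakis entropy [5]. They proposed a $\kappa$-deformed Wigner surmise for the nearest-neighbor spacing (NNS) distribution and applied it to time-reversal-invariant systems. The surmise is not derived for large matrices, and it ends near the semi-Poisson law without reaching the Poisson one. Ensembles based on the Tsallis entropy are studied in Ref. [6].

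The second route leads to the model of Moshe, Neuberger and Shapiro (MNS) [7], in which $H$ nearly commutes with a random unitary matrix. For $\beta=2$ its levels are free fermions at finite temperature, and the large-matrix limit is known rigorously [8, 9]. The time-reversal-invariant case has proved harder. García-García and Verbaarschot [10] replaced the unitary matrix by an orthogonal one. They could not evaluate the correlation functions of that model and relied on a low-temperature conjecture of Kravtsov and Tsvelik [11]. Nishigaki [12] obtained NNS distributions for $\beta=1,2,4$ in softly confined ensembles, from an approximate kernel valid for weak deformation. Other crossovers have been solved by singling out a basis [13, 14], by staying in the unitary class [15], or by deleting levels at random [16].

In this paper we draw the auxiliary matrix from the circular ensemble of the same class as $H$. This choice makes the cases $\beta=1$ and $4$ exactly solvable, for every admissible $\kappa$. The ensembles of Ref. [3] are the members with zero coupling. To our knowledge, this is the first exact large-matrix NNS distribution for a basis-independent MaxEnt ensemble that covers the whole GOE-Poisson or GSE-Poisson transition.

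Several ideas are borrowed. The commutator constraint is that of MNS. The group integral is done by the method of Pandey and Mehta [17], and a related Pfaffian integral appears in Ref. [18]. The level density that results is a continuous relative of the Schur process with two free boundaries [19]. Letting the number of levels fluctuate is the device used for $\beta=2$ in Refs. [7, 8].

Section 2 defines the ensembles and isolates the role of $\kappa$. The joint distribution of eigenvalues is found in Sec. 3, and the correlation functions of large matrices in Sec. 4. Section 5 derives the NNS distribution, and Sec. 6 follows it from chaos to order. Section 7 concludes.

# 2 Kaniadakis' entropy with a second constraint

We consider $2M\times2M$ Hermitian matrices with $H^R=H$. Here $R$ is the transpose for $\beta=1$ and the quaternion dual for $\beta=4$. There are $N=2M/\nu$ distinct levels, with degeneracy $\nu=1$ for $\beta=1$ and $\nu=2$ for $\beta=4$. Thus $N$ is even in the orthogonal case. The matrices form a real space $V$ of dimension $d=N+\beta N(N-1)/2$.

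Let $dW$ be the law of $W=UU^R$, where $U$ is Haar distributed in $U(2M)$. This is the circular orthogonal or symplectic ensemble [1]. With $\|X\|^2=\mathrm{Tr}\,X^\dagger X$, we prescribe the means of $\|H\|^2$ and $\|[H,W]\|^2$ and maximize the entropy used in Ref. [3],

$$
S_\kappa=-\frac1{2\kappa}\int dH\,dW\left(\frac{Z^{\kappa}P^{1+\kappa}}{1+\kappa}-\frac{Z^{-\kappa}P^{1-\kappa}}{1-\kappa}\right). \tag{1}
$$

This functional is concave. Its derivative is $-\ln_\kappa(ZP)$, where $\ln_\kappa$ is the inverse of $\exp_\kappa x=(\sqrt{1+\kappa^2x^2}+\kappa x)^{1/\kappa}$. Taking the constant $Z$ equal to the partition function, the maximum is attained at

$$
P_\kappa(H,W)=\frac1Z\exp_\kappa(-Q),\qquad Q=\eta\|H\|^2+b\,\|[H,W]\|^2 , \tag{2}
$$

with multipliers $\eta,b>0$. The density is normalizable for $0\le\kappa<2/d$, and the prescribed means are finite for $\kappa<2/(d+2)$. The law of $H$ is basis independent, because an orthogonal or symplectic change of basis preserves $dW$.

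The meaning of $b$ is clearest for $\beta=1$ and $\kappa=0$. Given $W$, with eigenvalues $e^{i\vartheta_j}$, the elements of $H$ in a real eigenbasis of $W$ are independent Gaussians. Their variances are proportional to $[\eta+4b\sin^2\frac12(\vartheta_j-\vartheta_l)]^{-1}$. For $b/\eta$ of order $N^2$ this is the profile of a critical power-law band matrix [20].

To find the effect of $\kappa$ we use polar coordinates, as was done for the Tsallis ensembles [6]. For each $W$, the form $Q$ is positive definite in $H$. Put $H=\sqrt\xi\,\Omega$ with $\xi=Q$. Then $\xi$ has density proportional to $\xi^{d/2-1}\exp_\kappa(-\xi)$. It is independent of $(\Omega,W)$, whose law does not involve $\kappa$. Hence the ensembles can be realized together as

$$
H_\kappa=(\xi_\kappa/\xi_0)^{1/2}H_0 , \tag{3}
$$

where $\xi_0=Q(H_0,W)$ and $\xi_\kappa$ is independent of $(H_0,W)$.

Every statistic that is unchanged by rescaling an individual spectrum therefore has the same law for all $\kappa$, at each $N$. At $b=0$ such statistics are exactly Gaussian, so a transition within a single spectrum has to come from the second constraint. By Eq. (3) it is enough to solve the case $\kappa=0$.

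# 3 The joint distribution of eigenvalues

Put $Y=U^\dagger HU$. Then $UY^RU^\dagger=WHW^\dagger$, so that $\|[H,W]\|=\|Y-Y^R\|$. The map $Y\mapsto Y^R$ is the orthogonal reflection of the Hermitian matrices in $V$. Thus $\|Y-Y^R\|$ is twice the distance from $Y$ to $V$, and

$$
e^{-b\|[H,W]\|^2}\propto\int_V dX\;e^{-4b\|U^\dagger HU-X\|^2}. \tag{4}
$$

The average over $W$ has become an average over the full unitary group. By the Harish-Chandra-Itzykson-Zuber formula [21],

$$
\int dU\,e^{-4b\|U^\dagger HU-X\|^2}\propto\frac{\det[e^{-4b(x_i-y_l)^2}]}{\Delta(x)\Delta(y)} , \tag{5}
$$

where $x$ and $y$ are the eigenvalues of $H$ and $X$, and $\Delta$ is the Vandermonde determinant. For $\beta=4$ the eigenvalues coincide in pairs. Each row and column is then accompanied by its derivative, and each $\Delta$ becomes the fourth power of the Vandermonde determinant of the distinct levels. In both cases the denominators cancel the Jacobians of $dH$ and $dX$.

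Define $\delta$ by $\sinh\delta=\frac12\sqrt{\eta/b}$, and choose the unit of energy so that

$$
\eta=\tfrac12\delta\tanh\delta,\qquad 4b=\delta/\sinh2\delta . \tag{6}
$$

After the substitution $y\to y\cosh\delta$, the function $e^{-\eta x^2-4b(x-y)^2}$ is proportional to $G_1(x,y)$, where

$$
G_\tau(x,y)=\sqrt{\frac{\delta}{2\pi\sinh\tau\delta}}\;
\exp\left[-\delta\,\frac{(x^2+y^2)\cosh\tau\delta-2xy}{2\sinh\tau\delta}\right] \tag{7}
$$

is Mehler's kernel of $\exp[-\frac\tau2(-\partial^2+\delta^2x^2)]$.

Let $\epsilon(x)=\frac12\,\mathrm{sgn}\,x$. Let $L$ be convolution with $\epsilon$ for $\beta=1$, and differentiation for $\beta=4$. Let $A(x,y)$ be the kernel of $G_1LG_1$. De Bruijn's formulas [22] perform the integration over $y$ and give the eigenvalue density

$$
p(x)\propto
\begin{cases}
\mathrm{Pf}[A(x_i,x_l)]\;\mathrm{Pf}[\epsilon(x_i-x_l)], & \beta=1,\\[2mm]
\mathrm{Pf}\left[\begin{pmatrix}A&\partial_yA\\ \partial_xA&\partial_x\partial_yA\end{pmatrix}(x_i,x_l)\right], & \beta=4 .
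\end{cases} \tag{8}
$$

Gaussian integration yields

$$
A(x,y)=\frac{e^{-\eta(x^2+y^2)}}{2\cosh\delta}\,\mathrm{erf}\big(\sqrt{2b}\,(x-y)\big)\qquad(\beta=1), \tag{9}
$$

while $A\propto(y-x)e^{-\eta(x^2+y^2)-2b(x-y)^2}$ for $\beta=4$.

# 4 Level correlations of large matrices

For $\zeta>0$ we introduce the occupation function

$$
n(k)=\frac{\zeta}{\zeta+k^{2}e^{k^2}}\quad(\beta=1),\qquad
n(k)=\frac{\zeta k^2}{\zeta k^2+e^{k^2}}\quad(\beta=4), \tag{10}
$$

and the functions

$$
S(r)=\int_{-\infty}^\infty\frac{dk}{2\pi}\,n(k)e^{ikr},\qquad I(r)=\int_0^rS(t)\,dt . \tag{11}
$$

From them we build the kernels

$$
K=\begin{pmatrix}-S'&S\\-S&I-\epsilon\end{pmatrix}\quad(\beta=1),\qquad
K=\frac12\begin{pmatrix}-I&S\\-S&S'\end{pmatrix}\quad(\beta=4). \tag{12}
$$

We also need the function

$$
g(z)=\int_{-\infty}^{\infty}du\;S(0)\big|_{\zeta=ze^{-u^2}} , \tag{13}
$$

which increases continuously and strictly from $0$ to $\infty$. This section proves our main result.

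*Let $\beta=1$ or $4$ and $z>0$. Let $M\to\infty$ with $M\sqrt{\eta/b}\to g(z)$, in the units (6). Fix a real $u$ and put $\zeta=ze^{-u^2}$. Then, for every $m$, the $m$-level correlation function of $H_0$ at the points $u/\delta+x_1,\dots,u/\delta+x_m$ converges, uniformly for bounded $x_i$, to*

$$
R_m(x_1,\dots,x_m)=\mathrm{Pf}\,[K(x_i-x_l)]_{i,l=1}^m . \tag{14}
$$

The hypothesis is equivalent to $2M\delta\to g(z)$. The limiting level density is $\rho=S(0)/\nu$. For comparison, the known unitary case is determinantal with the Fermi function $n=\zeta/(\zeta+e^{k^2})$ [7-9].

## 4.1 Decomposition into pair modes

Put $B=G_{1/2}$ and $C=BLB$. The kernel of $C$ is a real antisymmetric Schwartz function, so $C$ is of trace class. It exchanges even and odd functions. Its singular-value decomposition therefore provides orthonormal even functions $e_j$ and odd functions $f_j$ with

$$
Cf_j=c_je_j,\qquad Ce_j=-c_jf_j,\qquad c_j>0,\qquad \sum_jc_j<\infty .
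$$

Let $\phi_j=Be_j$ and $\psi_j=Bf_j$. At fixed $\delta$, the Schwarz inequality bounds these functions and their first derivatives by a Gaussian independent of $j$. This justifies the termwise operations below. We have $\langle\phi_i,L\psi_j\rangle=c_j\delta_{ij}$, and the products between functions of equal parity vanish. Since $A=BCB$,

$$
A=\sum_jc_jT_j,\qquad T_j(x,y)=\phi_j(x)\psi_j(y)-\psi_j(x)\phi_j(y). \tag{15}
$$

Insert Eq. (15) into Eq. (8) and expand the Pfaffian containing $A$. The result is a sum over sets $\Lambda$ of $M$ indices. Each term is $\prod_{j\in\Lambda}c_j$ times the determinant of the functions $\{\phi_j,\psi_j\}_{j\in\Lambda}$ at the levels, with derivative rows for $\beta=4$. By de Bruijn's formulas, integrating such a term produces a second factor $\prod_\Lambda c_j$, up to a constant depending only on $M$. Thus $p$ is a mixture, with weights proportional to $\prod_\Lambda c_j^2$, of normalized signed densities $p_\Lambda$.

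The correlation functions of such densities are known, and the formula is algebraic and does not need positivity [23]. They are the Pfaffians of the kernel

$$
\mathcal K[D]=\frac1\nu\begin{pmatrix}D&L_yD\\L_xD&L_xL_yD\end{pmatrix}
-\delta_{\beta1}\begin{pmatrix}0&0\\0&\epsilon(x-y)\end{pmatrix}, \tag{16}
$$

with $D=\sum_{j\in\Lambda}T_j/c_j$.

Now let each $j$ belong to $\Lambda$ independently, with probability

$$
q_j=\frac{zc_j^2}{1+zc_j^2}. \tag{17}
$$

Conditioning on $|\Lambda|=M$ restores the weights above. Without conditioning we obtain a mixture over $M$ of the probability densities (8), which we call the grand ensemble.

At $m$ given points, each mode adds an antisymmetric matrix of rank at most two to the matrix under the Pfaffian. A Pfaffian is affine in the coefficient of such a matrix, so

$$
\mathrm{Pf}\,\mathcal K\Big[\sum_jt_jT_j/c_j\Big]=\sum_{|\Gamma|\le m}a_\Gamma\prod_{j\in\Gamma}t_j , \tag{18}
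$$

where $\Gamma$ runs over sets of indices. Averaging over independent $t_j\in\{0,1\}$ replaces $t_j$ by $q_j$. The grand ensemble is therefore Pfaffian with kernel $\mathcal K[D]$, where now

$$
D(x,y)=\sum_j\frac{q_j}{c_j}T_j(x,y)=\langle B_x,\Phi B_y\rangle,\qquad \Phi=zC(1-zC^2)^{-1}, \tag{19}
$$

and $B_x=B(x,\cdot)$. We also write $\Pi=-\Phi C=1-(1-zC^2)^{-1}$. Note that $\|\Phi\|\le\sqrt z/2$ and $\|\Pi\|\le1$.

## 4.2 The limit of the kernel

We move the origin to $u/\delta$ and let $\delta\to0$. The numbers $u$ and $z$ may vary with $\delta$, provided they converge.

Equation (7) shows that $B=w\,\mathcal G\,w$. Here $\mathcal G$ is convolution with a normalized Gaussian whose variance tends to $\frac12$, and $w$ is multiplication by

$$
w(x)=\exp\left[-\tfrac12\delta\tanh(\delta/4)\,(x+u/\delta)^2\right].
$$

We have $0<w\le1$ and $\sup|w'|=O(\delta)$, and $w\to e^{-u^2/8}$ on bounded sets. Hence $B$ converges strongly to the Fourier multiplier $B_0=e^{-(u^2+k^2)/4}$. The vectors $B_x$ and $\partial_xB_x$ converge in $L^2$, uniformly for bounded $x$. The candidate limit of $C$ is the multiplier

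$$
C_0=e^{-(u^2+k^2)/2}(ik)^{\mp1},
$$

with the upper sign for $\beta=1$.

Let $f$ have a smooth Fourier transform, compactly supported away from $k=0$. We claim that there are $f_\delta\to f$ with $Cf_\delta\to C_0f$ in $L^2$. For $\beta=4$ we take $f_\delta=f$ and differentiate $w\,\mathcal G\,wf$.

For $\beta=1$ the operator $L$ is unbounded, and we use

$$
\|Lv\|_2\le\int|y|^{1/2}|v(y)|\,dy\qquad\text{if}\quad\int v=0 . \tag{20}
$$

This follows from $\|\epsilon(\cdot-y)-\epsilon\|_2=|y|^{1/2}$. Let $h$ be the multiple of $e^{-x^2}$ for which $\int Bh=1$. It converges to a multiple $h_0$ of the same Gaussian. Put $f_\delta=f-(\int Bf)\,h$. Since $\int Bf\to\int B_0f=0$, we have $f_\delta\to f$. The function $Bf_\delta-B_0f$ has integral zero, and dominated convergence makes the right side of Eq. (20) tend to zero for it. Hence $LBf_\delta\to LB_0f$, which proves the claim.

It follows that $(1\pm\sqrt z\,C)f_\delta\to(1\pm\sqrt z\,C_0)f$, and these limits are dense in $L^2$. The operators $(1\pm\sqrt z\,C)^{-1}$ have norm at most one, so they converge strongly to $(1\pm\sqrt z\,C_0)^{-1}$. Both $\Phi$ and $1-\Pi$ are linear combinations of them. Thus $\Phi$ and $\Pi$ converge strongly to multipliers $\Phi_0$ and $\Pi_0$, with

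$$
\Pi_0=n(k),\qquad B_0\Phi_0B_0=-(ik)^{\pm1}n(k). \tag{21}
$$

For $\beta=4$, Eqs. (19) and (21) give $D\to-I(x-y)$, together with the derivatives needed in Eq. (16). This is the second kernel in Eq. (12).

For $\beta=1$ they give $D\to-S'(x-y)$. To treat $L_yD$, put

$$
v_y(t)=(LBh)(t)-\epsilon(t-y).
$$

This function is in $L^2$ because $\int Bh=1$. By Eq. (20) it converges in $L^2$, and its limit has Fourier transform $(B_0\hat h_0-e^{-iky})/(ik)$. For every $f\in L^2$ we have

$$
(LBf)(y)=\langle Bv_y-Ch,\,f\rangle . \tag{22}
$$

Consequently $L_yD=\langle B_x,\Phi Bv_y+\Pi h\rangle$, which converges uniformly for bounded $x,y$. By Eq. (21), the Fourier transform in $x$ of the limit is

$$
n\,(e^{-iky}-B_0\hat h_0)+nB_0\hat h_0=n\,e^{-iky}.
$$

So $L_yD\to S(x-y)$. By antisymmetry $L_xD\to-S(x-y)$, and $L_xL_yD$ vanishes at $x=y$. Therefore $L_xL_yD=\int_y^xL_yD(t,y)\,dt\to I(x-y)$. This is the first kernel in Eq. (12).

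We shall also need absolute convergence of the mode sums, uniformly in $\delta$:

$$
\sum_j\frac{q_j}{c_j}\Big(|T_j|+|L_xT_j|+|L_yT_j|+|L_xL_yT_j|\Big)=O(1) \tag{23}
$$

for bounded $x,y$. To see this, write $|f|_j^2=\langle f,e_j\rangle^2+\langle f,f_j\rangle^2$. Then $\sum_j|f|_j^2\le\|f\|_2^2$ and $|Cf|_j=c_j|f|_j$. We have $|T_j|\le|B_x|_j|B_y|_j$, and likewise for the derivatives. For $\beta=1$, Eq. (22) gives

$$
|L_yT_j|\le|B_x|_j\big(|Bv_y|_j+c_j|h|_j\big),
$$

and $L_xL_yT_j$ is the integral of $L_yT_j$ from $y$ to $x$. Since $q_j/c_j\le\sqrt z/2$ and $q_j\le1$, the Schwarz inequality yields Eq. (23).

## 4.3 The mean number of levels

We next show that, for fixed $z$,

$$
2\delta\sum_jq_j\to g(z). \tag{24}
$$

In the original coordinates the left side equals $\int du\,(L_yD)(u/\delta,u/\delta)$. By Sec. 4.2 the integrand tends to that of Eq. (13), uniformly for bounded $u$. It remains to control the region $|u|>u_0$.

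For $\beta=4$ the integrand is at most $\frac12\sqrt z\,\|B_x\|_2\|\partial_xB_x\|_2$ at $x=u/\delta$. For small $\delta$ this is bounded by a constant times $e^{-u^2/9}$, which suffices.

For $\beta=1$, the unnormalized weight of an ordered configuration of $2M$ levels in the grand ensemble is

$$
\Big(\frac{z}{4\cosh\delta}\Big)^Me^{-\eta\sum_ix_i^2}\;\mathrm{Pf}\big[\mathrm{erf}\big(\sqrt{2b}\,(x_l-x_i)\big)\big].
$$

By the formulas of Karlin-McGregor [24] and de Bruijn, this Pfaffian is the probability that independent Brownian particles started at the $x_i$ do not meet before time $1/(8b)$. It can only increase when two particles are removed. Hence the two-level function is at most $\frac z4e^{-\eta(x^2+y^2)}$.

The mean number $\bar N$ of levels in a set $J$ therefore satisfies $\bar N(\bar N-1)\le\frac z4(\int_Je^{-\eta x^2}dx)^2$, and so

$$
\bar N\le1+\tfrac12\sqrt z\int_Je^{-\eta x^2}dx .
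$$

Since $\eta\sim\delta^2/2$, the region $|u|>u_0$ contributes at most $\frac12\sqrt z\int_{|u|>u_0}e^{-u^2/2}du+o(1)$. Letting $u_0\to\infty$ proves Eq. (24).

## 4.4 Fixed number of levels

Choose $z_M$ so that $\sum_jq_j=M$. By Eq. (24) and monotonicity, $z_M\to z$. The variance $\sigma^2=\sum_jq_j(1-q_j)$ of $|\Lambda|$ tends to infinity. Indeed $q_j(1-q_j)\ge q_j(2z_M)-q_j(z_M)$, and therefore $2\delta\sigma^2\ge g(2z)-g(z)+o(1)$.

A sum $X$ of independent variables with values $0$ and $1$, of total variance $\sigma^2$, obeys the local limit estimate [25]

$$
\sup_l\left|\sigma\Pr(X=l)-\frac1{\sqrt{2\pi}}e^{-(l-\langle X\rangle)^2/2\sigma^2}\right|\le\frac{\rm const}{\sigma},
$$

with an absolute constant. Deleting at most $m$ variables changes the mean and the variance by at most $m$. Thus, uniformly in sets $\Gamma$ of at most $m$ elements,

$$
\Pr\big(\Gamma\subset\Lambda\,\big|\,|\Lambda|=M\big)
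=\frac{\Pr(|\Lambda\setminus\Gamma|=M-|\Gamma|)}{\Pr(|\Lambda|=M)}\prod_{j\in\Gamma}q_j
=(1+o(1))\prod_{j\in\Gamma}q_j .
$$

By Eq. (23), $\sum_\Gamma|a_\Gamma|\prod_\Gamma q_j$ is bounded. The conditional and unconditional averages of Eq. (18) therefore differ by $o(1)$. Together with Sec. 4.2, this proves Eq. (14).

Hadamard's inequality gives $R_m\le c^mm^{m/2}$ for some constant $c$. The $R_m$ thus determine a stationary point process, to which the levels converge in distribution. Moreover $I(\infty)=n(0)/2$, with $n(0)=1$ for $\beta=1$ and $n(0)=0$ for $\beta=4$. In both cases $K(r)\to0$ as $|r|\to\infty$. Correlations between distant groups of levels factorize, so the process is mixing. The spacing histogram of a single realization therefore converges to the distribution found next.

# 5 NNS distribution for mixed systems

Let $E(r)$ be the probability that $(-r/2,r/2)$ contains no level, and let $\theta$ be the indicator of this interval. We compute $E$ in the grand ensemble with $u=0$ and $z=\zeta$, which has the same limit (14).

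De Bruijn's formulas express the contribution of $p_\Lambda$ as a Pfaffian of skew products taken outside the interval. By parity only the products of a $\phi_i$ with a $\psi_j$ survive. The Pfaffian then reduces to $\det[\delta_{ij}-X_{ij}/c_j]_{i,j\in\Lambda}$, where $X_{ij}$ is the part of the skew product that has been removed. Expanding in principal minors and averaging over $\Lambda$, we obtain

$$
\det[\delta_{ij}-X_{ij}\,q_j/c_j]. \tag{25}
$$

The expansion converges absolutely, since the $X_{ij}$ are bounded and $\sum_jq_j/c_j\le z\sum_jc_j$.

Define

$$
X^+_{ij}=\int\theta\,\phi_i\,L\psi_j,\qquad X^-_{ij}=-\int\theta\,\psi_j\,L\phi_i .
$$

With $X=X^\pm$, expression (25) is the Fredholm determinant on the interval of the even or odd part of the kernel $L_yD$. By Sec. 4.2 it converges to

$$
F_\pm(r)=\det(1-S_\pm)_{L^2(-r/2,\,r/2)},\qquad S_\pm(x,y)=\tfrac12[S(x-y)\pm S(x+y)] . \tag{26}
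$$

For $\beta=1$, the function $L(\theta\psi_j)$ vanishes outside the interval because $\psi_j$ is odd. The remaining skew product is thus $\int(1-\theta)\phi_iL\psi_j$, and $X=X^+$.

For $\beta=4$ the skew product is $\frac12\int(\phi_i\psi_j'-\phi_i'\psi_j)$, so $X=\frac12(X^++X^-)$. The difference $X^+_{ij}-X^-_{ij}=2\phi_i(r/2)\psi_j(r/2)$ has rank one, and a determinant is affine along a direction of rank one.

We arrive at

$$
E(r)=F_+(r)\quad(\beta=1),\qquad E(r)=\tfrac12\,[F_+(r)+F_-(r)]\quad(\beta=4). \tag{27}
$$

These are the classical GOE and GSE formulas [1], with the sine kernel replaced by $S$. For a stationary process, $-E'(r)/\rho$ is the probability that a spacing exceeds $r$ [26]. The exact NNS distribution with unit mean spacing is therefore

$$
\boxed{\;P_\beta(\zeta;s)=\frac{d^2}{ds^2}E(s/\rho).\;} \tag{28}
$$

It takes the place of the surmise of Ref. [3]. Since $S$ is an entire function, so is $P_\beta$.

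## 5.1 Small spacings

Let $\mu_l=\int k^ln(k)\,dk/2\pi$. The first-order term in the Fredholm series of $F_+$ is $-\mu_0r+\mu_2r^3/12+O(r^5)$. The first-order terms of $F_+$ and $F_-$ add up to exactly $-\mu_0r$. The second-order term of $F_+$ is

$$
\frac14\iint dx_1dx_2\iint\frac{dk_1dk_2}{(2\pi)^2}\,n(k_1)n(k_2)\,\big(\det[\cos k_ix_l]\big)^2
=\frac{\mu_0\mu_4-\mu_2^2}{720}\,r^6+O(r^8),
$$

with $x_1,x_2$ in the interval. All remaining terms of $F_\pm$ are $O(r^{10})$. Hence

$$
P_1(\zeta;s)=\frac{\mu_2}{2\mu_0^3}\,s+O(s^3),\qquad
P_4(\zeta;s)=\frac{4(\mu_0\mu_4-\mu_2^2)}{3\mu_0^6}\,s^4+O(s^6). \tag{29}
$$

Both coefficients are positive, so the repulsion exponent equals $\beta$ throughout the transition. When $n$ is a step function they reduce to the known values $\pi^2/6$ and $16\pi^4/135$.

## 5.2 Large spacings

We follow the usual proof of the Szegő-Kac limit theorem [27]. Let $\mathcal P$ project onto the even, or the odd, functions supported in the interval. For an even integrable multiplier $f(k)$,

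$$
\mathrm{Tr}\,\mathcal Pf\mathcal P=\int\frac{dk}{4\pi}f(k)\Big(r\pm\frac{\sin kr}{k}\Big)=r\int\frac{dk}{4\pi}f(k)+o(r).
$$

Jensen's inequality in the eigenbasis of $\mathcal Pn\mathcal P$ gives $\ln F_\pm\ge\mathrm{Tr}\,\mathcal P\ln(1-n)\mathcal P$, and $\ln(1-n)$ is integrable. In the other direction, $\ln F_\pm\le-\sum_{l\le l_0}\mathrm{Tr}(\mathcal Pn\mathcal P)^l/l$ for every $l_0$. Here

$$
|\mathrm{Tr}\,\mathcal Pn^l\mathcal P-\mathrm{Tr}(\mathcal Pn\mathcal P)^l|\le l^2\|(1-\mathcal P)n\mathcal P\|_{\rm HS}^2\le l^2\int|t|\,S(t)^2dt<\infty .
$$

Letting $r\to\infty$ and then $l_0\to\infty$, we find $r^{-1}\ln F_\pm\to\int\ln(1-n)\,dk/4\pi$.

By monotonicity, $\int_s^\infty P_\beta$ lies between $[E(s/\rho)-E(2s/\rho)]/s$ and $E((s-1)/\rho)$. Therefore

$$
\int_s^\infty P_\beta(\zeta;t)\,dt=e^{-\omega s+o(s)},\qquad
\omega=\frac1{4\pi\rho}\int_{-\infty}^\infty\ln\big(1+\zeta k^{\mp2}e^{-k^2}\big)\,dk, \tag{30}
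$$

with the upper sign for $\beta=1$. The tail is exponential, whereas that of the $\kappa$-deformed surmise is a power law.

# 6 The transition from chaos to order

## 6.1 The chaotic limit

Let $\zeta\to\infty$ and put $k_F=\sqrt{\ln\zeta}$. Then $n(k_Ft)$ tends almost everywhere to the indicator of $|t|<1$. For $k_F\ge1$ and $|t|\ge2$ it is bounded by $t^2e^{1-t^2}$. Thus $k_F^{-1}S(x/k_F)\to\sin x/(\pi x)$, uniformly on bounded sets of complex $x$.

At unit density, Eq. (14) becomes the GOE or GSE correlation function. The Fredholm series also converge uniformly on bounded complex sets. Hence $P_\beta(\zeta;s)$ tends to the exact large-matrix spacing density of the GOE or GSE.

## 6.2 The regular limit

Let $\zeta\to0$, and consider first $\beta=1$. We measure energy in units of $\zeta^{-1/2}$, which replaces $n$ by $(1+t^2e^{\zeta t^2})^{-1}$ in Eqs. (11), (12) and (14). This function increases to $(1+t^2)^{-1}$. Hence $S\to\frac12e^{-|r|}$ uniformly, and $S'$ converges in $L^2$. In each term of the Pfaffian the factors $S'$ involve disjoint pairs of variables, so $R_m$ converges in $L^1$ on bounded sets. The limiting kernel is

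$$
\frac{e^{-|r|}}2\begin{pmatrix}\mathrm{sgn}\,r&1\\-1&-\mathrm{sgn}\,r\end{pmatrix}.
$$

A rotation of each block by $\pi/4$ preserves the Pfaffian and removes the diagonal entries. What remains is

$$
R_m=\det\Big[\tfrac12\big(1+\mathrm{sgn}(x_i-x_l)\big)e^{-|x_i-x_l|}\Big]=2^{-m},
$$

because the matrix is triangular when the points are ordered. These are the correlation functions of a Poisson process.

For $\beta=4$, the ratio $n/\zeta$ increases to $k^2e^{-k^2}$. Then $K/\rho$ converges uniformly to a bounded matrix function that vanishes at infinity, while $\rho\to0$. At the points $x_i/\rho$, with distinct $x_i$, only the diagonal blocks survive. Thus $R_m/\rho^m\to1$ boundedly.

In both classes the levels at unit density converge to the Poisson process, and the NNS law converges weakly to $e^{-s}$.

## 6.3 The level compressibility

The compressibility $\chi=1+\rho^{-1}\int(R_2-\rho^2)\,dr$ is the asymptotic slope of the number variance. Equation (14) gives

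$$
\rho^2-R_2=S^2+S'(\epsilon-I)\quad(\beta=1),\qquad
\rho^2-R_2=\tfrac14(S^2-S'I)\quad(\beta=4). \tag{31}
$$

For $r>0$ the first expression is $S^2+S'\int_r^\infty S$. This is the form conjectured in Refs. [10, 11] at low temperature, with a Fermi kernel in place of $S$. In the present ensemble it holds at every coupling, with the occupation function (10).

Integration by parts and Parseval's identity now give

$$
\chi=\frac2\nu\,\frac{\int n(1-n)\,dk}{\int n\,dk}=\frac2\nu\,\frac{d\ln\rho}{d\ln\zeta}. \tag{32}
$$

The limits of $n$ found above show that $\chi\to1$ as $\zeta\to0$ and $\chi\to0$ as $\zeta\to\infty$.

The decrease is strict. Write $n=\ell(\ln\zeta-e(k))$, where $\ell(t)=(1+e^{-t})^{-1}$ and $e(k)=k^2\pm\ln k^2$. As a function of $\ln\zeta$, the density $\rho$ is proportional to the convolution of $\ell'$ with the length $v(t)$ of the set $\{k>0:e(k)\le t\}$.

- For $\beta=1$, $e$ is an increasing convex function of $\ln k$, so $\ln v$ is concave.
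- For $\beta=4$, $e$ is convex in $k>0$, so $v$ is concave on its support.

In both cases $v$ is log-concave, and so is $\ell'$. Convolution preserves log-concavity [28], so $\chi$ is nonincreasing. Being analytic and nonconstant, it is strictly decreasing. Each value $0<\chi<1$ thus corresponds to exactly one $\zeta$, and fixes the NNS distribution and all the correlation functions at unit density.

# 7 Conclusion

We have added a commutator constraint to the $\kappa$-deformed ensembles and solved the resulting orthogonal and symplectic models for large matrices. The index $\kappa$ sets only the overall scale of a spectrum. The departure from chaos is governed by $\zeta$, or equivalently by the compressibility (32). The correlation functions (14) and the NNS distribution (28) are exact at every coupling. They keep the level repulsion of the symmetry class, have an exponential spacing tail, and reach both the Wigner-Dyson and the Poisson limits.

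The derivation assumes an even number of levels for $\beta=1$. It does not decide the Kravtsov-Tsvelik conjecture for the model of Ref. [10], which is a different ensemble. We have made no comparison with data, and it remains to be seen how well Eq. (28) fits the mixed systems analyzed in Ref. [3].
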